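\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\sF}{\mathsf F}
\newcommand{\sP}{\mathsf P}
\newcommand{\Mb}{\overline{\mathrm M}}
\newcommand{\ot}{\otimes}
\newcommand{\Min}{\operatorname{Min}}

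\title[Generation of coinvariant bundles by bottom degrees]{Generation of coinvariant bundles on $\overline{\mathrm M}_{0,n}$ by bottom degrees: an exact criterion and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chakravarty and Liu proved that a bundle of coinvariants on $\Mb_{0,n}$ is generated by the bottom degrees of its modules if these lie in a fusion-closed set satisfying two conditions on strong generators. We keep one consequence of their hypotheses, which holds for all modules over lattice VOAs and over conformal extensions of affine VOAs, and prove a necessary and sufficient criterion: generation at the trivalent curves. For fusion-closed sets, a condition on three-point functions then gives generation for all $n$. We also determine what follows from fusion closedness and generation over smooth curves alone. The bundles are always nef, but they need not be globally generated.
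\end{abstract}

\maketitle

\section{Introduction}

Representation theory is a major source of morphisms from the moduli space $\Mb_{0,n}$ of stable pointed rational curves. Irreducible modules $M^1,\dots,M^n$ over a strongly rational vertex operator algebra (VOA) $V$ define a vector bundle of coinvariants $\V(V;M^\bullet)$ on $\Mb_{0,n}$ \cite{DGT24}. Their bottom degrees provide global sections, through a morphism
\[
\Psi:M^1(0)\ot\cdots\ot M^n(0)\ot\mathcal O_{\Mb_{0,n}}\longrightarrow\V(V;M^\bullet).
\]
We write $\Psi_C$ for its fiber at a curve $C$. For affine VOAs, $\Psi_C$ is surjective by \cite{TUY89} when $C$ is smooth, and by Fakhruddin \cite{Fak12} in general. Damiolini and Gibney \cite{DG23} extended this to VOAs strongly generated in degree $1$.

Chakravarty and Liu \cite{CL26} allow generators of any degree. Fix a graded subspace $U$ with $V=U+C_1(V)$ and $L(1)U=0$. Let $\widetilde M\subseteq M$ be the subspace generated from $M(0)$ by the modes of $V_1$. They call a set $\cS$ of irreducible modules \emph{strongly geometrically reducible} if
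\begin{enumerate}
\item[(S1)] $\cS$ is closed under the fusion product;
\item[(S2)] each $M\in\cS$ is strongly generated from $M(0)$ by $U$;
\item[(S3)] each $M\in\cS$ satisfies $b_{(j)}M(0)\subseteq\widetilde M$ for all $b\in U$ and $j\ge0$.
\end{enumerate}
Their main result \cite[Theorem B]{CL26} is that $\Psi$ is then surjective for all tuples from $\cS$. They call $\cS$ \emph{geometrically reducible} if $\Psi_C$ is surjective for all such tuples and all smooth $C$.

This leaves two questions. When exactly is $\Psi$ surjective? And can (S2) and (S3) be replaced by geometric reducibility, which they imply? We answer the first for a class of modules containing all those in \cite[Theorem B]{CL26}. We answer the second in the negative.

\subsection{Main theorems}
Throughout, $V$ is strongly rational. We say that a module $M$ is \emph{of KZ type} if
\[
L(-1)M(0)\subseteq\sum_{a\in V_1}a_{(-1)}M(0).
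\]
Every module is of KZ type when the conformal vector lies in the subalgebra generated by $V_1$. This includes lattice VOAs, affine VOAs, their tensor products, and all conformal extensions of these. A stable curve is \emph{trivalent} if each component has exactly three special points.

\begin{thmA}
Let $M^1,\dots,M^n$ be irreducible $V$-modules, all but at most one of KZ type. Then the rank of $\Psi_C$ depends only on the dual graph of $C$. In particular, $\Psi$ is surjective on $\Mb_{0,n}$ if and only if it is surjective at the finitely many trivalent curves.
\end{thmA}

No fusion closedness is assumed. At a trivalent curve, $\Psi_C$ is a contraction of three-point functions, so the criterion is finite linear algebra.

To treat all $n$ at once, we regard the last marked point of $C\in\Mb_{0,m+1}$ as an output. This gives a map
\[
\mu_C:M^1(0)\ot\cdots\ot M^m(0)\longrightarrow(M^1\boxtimes\cdots\boxtimes M^m)(0),
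\]
whose target is the sum of the bottom degrees of the irreducible summands (Section~\ref{sec:fact}). For $m=2$ there is only one curve, and we write $\mu_{M^1,M^2}$.

\begin{thmB}
Let $\cS$ be a fusion-closed set of irreducible $V$-modules. Consider the following conditions, each imposed on all tuples from $\cS$:
\begin{enumerate}[\upshape(a)]
\item $\mu_{M^1,M^2}$ is surjective;
\item $\mu_C$ is surjective for all smooth curves $C$;
\item $\mu_C$ is surjective for all stable curves $C$;
\item $\Psi$ is surjective on $\Mb_{0,n}$ for all $n\ge3$.
\end{enumerate}
Then $\mathrm{(b)}\Leftrightarrow\mathrm{(c)}\Rightarrow\mathrm{(d)}$. If the modules in $\cS$ are of KZ type, then also $\mathrm{(a)}\Leftrightarrow\mathrm{(b)}$. If moreover their bottom degrees are pairwise non-isomorphic irreducible $V_1$-modules, then all four conditions are equivalent to the surjectivity of $\Psi$ for $n=3$.
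\end{thmB}

The next theorem describes what (S3) gives without (S1) and (S2).

\begin{thmC}
A module satisfying {\upshape(S3)} is of KZ type. For any tuple of such modules, $\mu_C$ is surjective on smooth curves, and $\Psi_C$ is surjective on curves with at most two nodes. It can fail to be surjective on curves with three nodes.
\end{thmC}

Thus strongly geometrically reducible sets are of KZ type and satisfy (a). So Theorem~B contains \cite[Theorem B]{CL26}, and (S2) is not needed there. The containment is strict by Example~\ref{ex:new}. Our last theorem answers the second question.

\begin{thmD}
Let $\cS$ be fusion-closed and geometrically reducible. Then $\V(V;M^\bullet)$ is a nef vector bundle for every tuple from $\cS$. However, there is such a set $\cS$ over a lattice VOA for which some $\V(V;W^{\ot N})$, with $W\in\cS$, is not globally generated.
\end{thmD}

In this example all global sections have a common zero, including those not in the image of $\Psi$. Our proof does not give an explicit value of $N$. Outside the KZ setting we do not obtain a finite criterion, and Example~\ref{ex:ising} shows that Theorem~A fails there.

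\subsection{Sketch of the proofs of Theorems A and B}
Correlation functions of bottom-degree vectors of KZ type satisfy the Knizhnik--Zamolodchikov equations \cite{KZ84}. Hence $\Psi$ has constant rank on smooth curves. We show that the vectors which factorization places at a node satisfy the same equations, even if the module containing them is not of KZ type. So the rank is constant on every stratum, and semicontinuity finishes the proof.

The map $\mu_C$ is a reformulation of the reduction to the identity of the Zhu algebra in \cite[Section 3.2]{CL26}. For linear systems spanned by boundary divisors, the reduction to trivalent curves appears in \cite[Lemma 4.1.3]{Fed14} and \cite{MS19}.

\subsection{Sketch of the proof of Theorem D}
We start from a symmetric divisor $D_N$ on $\Mb_{0,N}$, shown to be nef by Fedorchuk \cite{Fed13}. The values of a section of $D_N$ at trivalent curves satisfy linear relations. We identify these with the defining identities of a Jordan nil algebra. This algebra is solvable by a theorem of Zel'manov, so every section vanishes at a sufficiently deep binary tree. We then construct a lattice for which $D_N$ comes from a fusion-closed, geometrically reducible set.

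\subsection{A reader's guide}
Section~\ref{sec:prelim} fixes notation and lists the known results we use. Section~\ref{sec:criteria} proves Theorems~A, B and the positive part of Theorem~C, first on smooth curves and then on nodal ones. Section~\ref{sec:examples} makes the criterion explicit for lattice VOAs and shows that the statements are sharp. Section~\ref{sec:counter} proves Theorem~D.

\section{Preliminaries}\label{sec:prelim}

\subsection{Vertex operator algebras}\label{sec:voa}
Strongly rational means simple, self-contragredient, rational, $C_2$-cofinite and of CFT type. Let $\mathscr W$ be the finite set of irreducible modules, and $W'$ the contragredient of $W$. A \emph{module} is a finite direct sum of irreducible modules, each graded so that it starts in degree $0$. For $b\in V_k$, the mode $b_{(j)}$ has degree $k-j-1$. Recall that $C_1(V)$ is spanned by the vectors $a_{(-1)}b$ and $L(-1)a$, with $a,b$ of positive weight. We use three standard facts.

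\begin{enumerate}
\item[(V1)] Zero modes identify the Zhu algebra with $\prod_{W\in\mathscr W}\operatorname{End}W(0)$ \cite{Zhu96}.

\item[(V2)] The submodule generated by a bottom-degree vector $w$ is spanned by the monomials $b^1_{(j_1)}\cdots b^r_{(j_r)}w$, with $b^i\in U$, whose modes have degrees $d_1\ge\dots\ge d_r\ge0$ (see \cite[Section 3]{KL99}). The modes can be reordered because a commutator lowers the total weight of the $b^i$.

\item[(V3)] We have $L(1)V_1=0$. The Lie algebra $\g=V_1$ is reductive, its invariant form is nondegenerate, and its simple factors have positive integral levels. Modules are integrable and $\g$-semisimple, and hence are direct sums of irreducible highest weight $\hat\g$-modules \cite{DM04,DM06}.
\end{enumerate}

By (V3) there is a Sugawara vector, which we write as $\omega^\g=\frac12\sum_\alpha a^\alpha_{(-1)}a^\alpha$ for a suitable basis $\{a^\alpha\}$ of $\g$. The vector $\omega^c=\omega-\omega^\g$ is quasi-primary, and its modes $L^c(j)$ commute with $\hat\g$.

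\subsection{Coinvariants on the projective line}\label{sec:line}
Write $\V_C(M^\bullet)$ for the fiber of $\V(V;M^\bullet)$ at $C$, and $[v]$ for the class of $v\in M^\bullet$. We extend these notions additively to reducible modules. The class of $u\in M^\bullet(0)$ does not depend on local coordinates, and $\Psi_C(u)=[u]$; see \cite{DG23}.

Mark points $z_1,\dots,z_m\in\C$ and $\infty$ on $\mathbb P^1$, with coordinates $z-z_i$ and $1/z$. Let $b\in V_k$ be quasi-primary, and let $f$ be a rational function with poles only at marked points. Then $b\ot f$ acts at each marked point through the Laurent expansion of $f$, by
\begin{equation}\label{eq:modes}
(z-z_i)^j\mapsto b_{(j)}\ \text{ at }z_i,\qquad z^j\mapsto(-1)^{k-1}b_{(2k-2-j)}\ \text{ at }\infty.
\end{equation}
The sum of these actions is zero in the coinvariants. As the $z_i$ vary, the coinvariants form a vector bundle with a connection given by $\nabla_{\partial/\partial z_i}[v]=[L(-1)_iv]$, where the subscript indicates the tensor factor \cite{FBZ04,DGT21}.

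\subsection{Factorization and the maps $\mu_C$}\label{sec:fact}
For $C\in\Mb_{0,m+1}$ and modules $M^1,\dots,M^m$, define a $V$-module
\[
\sF_C(M^\bullet)=\bigoplus_{W\in\mathscr W}\V_C(M^\bullet\ot W')\ot W.
\]
Since ranks are given by the fusion rules, it is isomorphic to $M^1\boxtimes\cdots\boxtimes M^m$. Let $\sP=\bigoplus_WW'\ot W(0)$, with $V$ acting on the first factors. Let $\mathbf e\in\sP(0)=\bigoplus_WW(0)^*\ot W(0)$ be the sum of the identity tensors. We define
\[
\mu_C:M^\bullet(0)\to\V_C(M^\bullet\ot\sP)=\sF_C(M^\bullet)(0),\qquad u\mapsto[u\ot\mathbf e].
\]
For $y\in W'(0)$, pairing the $W$-component of $\mu_C(u)$ with $y$ gives
\begin{equation}\label{eq:pair}
\langle y,\mu_C(u)\rangle=\Psi_C(u\ot y).
\end{equation}

Suppose a node cuts a stable curve $C$ into $C_+$ and $C_-$, carrying the modules $M^I$ and $M^J$. The factorization theorem \cite[Section 7]{DGT24} states that inserting $\mathbf e$ at the two branches of the node gives an isomorphism
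\[
\V_C(M^I\ot M^J)\cong\bigoplus_{W}\V_{C_+}(M^I\ot W')\ot\V_{C_-}(W\ot M^J)=\V_{C_-}\big(\sF_{C_+}(M^I)\ot M^J\big).
\]
It also holds in families \cite[Section 8]{DGT24}. Under this isomorphism,
\begin{equation}\label{eq:comp}
\Psi_C=\Psi_{C_-}\circ(\mu_{C_+}\ot\mathrm{id}),\qquad\mu_C=\mu_{C_-}\circ(\mu_{C_+}\ot\mathrm{id}).
\end{equation}
Here the output of $C_+$ is the node, and in the second formula the output of $C$ lies on $C_-$.

\section{Criteria for generation by bottom degrees}\label{sec:criteria}

\subsection{Smooth case}
For a module $X$, consider the $\g$-submodule
\[
\cK(X)=\{x\in X(0):L^c(-1)x=0\}.
\]
For $x\in\cK(X)$ we have
\begin{equation}\label{eq:sug}
L(-1)x=\sum_\alpha a^\alpha_{(-1)}a^\alpha_{(0)}x.
\end{equation}

\begin{lemma}\label{lem:KZ}
A module $M$ is of KZ type if and only if $\cK(M)=M(0)$. This holds if $M$ satisfies (S3).
\end{lemma}

\begin{proof}
One implication is \eqref{eq:sug}. Conversely, let $M$ be of KZ type and $u\in M(0)$. Then $v=L^c(-1)u$ lies in $\sum_{a\in\g}a_{(-1)}M(0)$. Also $a_{(j)}v=L^c(-1)a_{(j)}u=0$ for $a\in\g$ and $j>0$. In an irreducible highest weight $\hat\g$-module, a vector killed by all these modes lies in the lowest degree, whereas the images of the $a_{(-1)}$ lie in higher degrees. By (V3), $v=0$.

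For the last claim, the weight-two part of $C_1(V)$ lies in the subalgebra generated by $V_1$. So $\omega=b+\omega'$, with $b\in U$ and $\omega'$ in that subalgebra. By (S3), $L(-1)u=b_{(0)}u+\omega'_{(0)}u$ lies in the degree-one part of $\widetilde M$, which is $\sum_aa_{(-1)}M(0)$.
\end{proof}

\begin{lemma}\label{lem:const}
Let $X^1,\dots,X^m,Y$ be modules, $T^i\subseteq\cK(X^i)$ be $\g$-submodules, and $E\subseteq Y(0)$ be any subspace. Then the rank of $\Psi_C$ on $T=T^1\ot\cdots\ot T^m\ot E$ is the same for all smooth $C$.
\end{lemma}

\begin{proof}
Place $X^i$ at $z_i$ and $Y$ at $\infty$. For $a\in\g$, the element $a\ot(z-z_i)^{-1}$ acts on bottom-degree vectors as $a_{(-1)}$ at $z_i$, as $(z_j-z_i)^{-1}a_{(0)}$ at $z_j$, and as zero at $\infty$. By \eqref{eq:sug}, for $u\in T$,
\[
\nabla_{\partial/\partial z_i}[u]=\sum_{j\ne i}\frac{[\Omega_{ij}u]}{z_i-z_j},\qquad\Omega_{ij}=\sum_\alpha(a^\alpha_{(0)})_i\,(a^\alpha_{(0)})_j.
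\]
The operators $\Omega_{ij}$ preserve $T$. So $u\mapsto[u]$ is a morphism of bundles with connection on the connected space of configurations $(z_1,\dots,z_m)$. It commutes with parallel transport, and therefore has constant rank.
\end{proof}

The next lemma refines the reduction arguments of \cite[Section 3]{CL26}.

\begin{lemma}\label{lem:red}
Let $C$ be smooth, and let $M^1,\dots,M^m$ satisfy (S3).
\begin{enumerate}[(i)]
\item For arbitrary modules $X$ and $Y$, the map $\Psi_C$ for $(M^1,\dots,M^m,X,Y)$ is surjective.
\item The map $\mu_C$ for $(M^1,\dots,M^m)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Place $M^i$ at $z_i\ne0$, $X$ at $0$ and $Y$ at $\infty$. Let $F_p$ be the span of the classes $[u\ot x\ot y]$ with $u\in M^\bullet(0)$ and $\deg x+\deg y\le p$.

First, the $F_p$ exhaust the coinvariants. Choose $f$ that agrees with $(z-z_i)^j$ to high order at $z_i$ and vanishes to high order at the other finite marked points. Then $b\ot f$ trades a mode $b_{(j)}$ at $z_i$ for an operator at $\infty$. By (V2), we can remove all modes at the $z_i$ in this way.

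Second, for homogeneous $x$ and $y$,
\begin{equation}\label{eq:cur}
[\widetilde M^1\ot\cdots\ot\widetilde M^m\ot x\ot y]\subseteq F_{\deg x+\deg y}.
\end{equation}
Indeed, $\widetilde M^i$ is generated from $M^i(0)$ by the $a_{(-j)}$ with $a\in\g$ and $j\ge1$. The element $a\ot(z-z_i)^{-j}$ acts by $a_{(-j)}$ at $z_i$. It acts by modes of $a$ of degree $\le0$ at the other finite points, and of degree $<0$ at $\infty$. So \eqref{eq:cur} follows by induction on the total degree at $z_1,\dots,z_m$.

Now let $b\in U\cap V_k$ and $d\ge1$. The element $b\ot z^{k-1-d}$ acts at $0$ by the mode of $b$ of degree $d$, and at $\infty$ by a mode of degree $-d$. At $z_i$ it acts by modes $b_{(j)}$ with $j\ge0$. By (S3) and \eqref{eq:cur},
\[
[u\ot b_{(k-1-d)}x\ot y]\in F_{\deg x+\deg y}\qquad\text{for }u\in M^\bullet(0).
\]
The element $b\ot z^{k-1+d}$ gives the same conclusion with the mode acting on $y$. By (V2), $F_p=F_{p-1}$ for all $p\ge1$. This proves (i).

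(ii) Apply (i) with $X=V$ and $Y=\sP$, and remove the point $0$ by propagation of vacua \cite{DGT21}. This gives $\V_C(M^\bullet\ot\sP)=[M^\bullet(0)\ot\sP(0)]$. For $y\in\sP(0)$, the proof of \eqref{eq:cur} gives $[\widetilde M^\bullet\ot y]=[M^\bullet(0)\ot y]$. Using $b\ot z^{k-1}$ and (S3), we obtain
\[
[M^\bullet(0)\ot b_{(k-1)}y]\subseteq[M^\bullet(0)\ot y]\qquad\text{for }b\in U\cap V_k,\ k\ge1.
\]
By (V1) and (V2), these zero modes generate $\sP(0)$ from $\mathbf e$. Hence $[M^\bullet(0)\ot\mathbf e]$ is the whole space.
\end{proof}

\subsection{Nodal case}

\begin{lemma}\label{lem:node}
For every stable curve $C$ and modules $X^1,\dots,X^m$, the map $\mu_C$ is $\g$-equivariant and sends $\bigotimes_i\cK(X^i)$ into $\cK(\sF_C(X^\bullet))$.
\end{lemma}

\begin{proof}
By \eqref{eq:comp} we may assume that $C$ is smooth, with its output at $\infty$. For $a\in\g$, the element $a\ot1$ acts by $a_{(0)}$ at every point. Together with \eqref{eq:pair}, this gives equivariance.

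By \eqref{eq:modes}, $\omega^c\ot1$ acts by $L^c(-1)$ at each $z_i$ and by $-L^c(1)$ at $\infty$. Since $\omega^c$ is quasi-primary, $L^c(1)$ on $W'$ is adjoint to $L^c(-1)$ on $W$. For $u\in\bigotimes_i\cK(X^i)$ and $y\in W'(1)$, we therefore have
\[
\langle y,L^c(-1)\mu_C(u)\rangle=[u\ot L^c(1)y]=\sum_i[L^c(-1)_iu\ot y]=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:strata}
Let $M^1,\dots,M^{n-1}$ be of KZ type, $Y$ any module, and $E\subseteq Y(0)$ any subspace. The rank of
\[
\Psi_C:M^\bullet(0)\ot E\to\V_C(M^\bullet\ot Y)
\]
depends only on the dual graph of $C$. If this map is surjective at all trivalent curves, it is surjective at all stable curves.
\end{proposition}

\begin{proof}
The curves with a given dual graph form a product of moduli spaces of smooth curves, one for each component. So it suffices to vary one component $C_0$ and fix the others.

Each special point $p$ of $C_0$ is a marked point or a node. At a marked point, let $X^p$ be the attached module, and let $T^p$ be the given subspace of $X^p(0)$. At a node, let $C_p$ be the subcurve cut off from $C_0$, and let $X^p$ be the value of $\sF_{C_p}$ on the modules it carries. Let $T^p\subseteq X^p(0)$ be the image of the given subspaces under $\mu_{C_p}$. These data do not change as $C_0$ varies. By \eqref{eq:comp}, the image of our map is $\Psi_{C_0}(\bigotimes_pT^p)$.

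By Lemmas~\ref{lem:KZ} and~\ref{lem:node}, $T^p$ is a $\g$-submodule of $\cK(X^p)$, except possibly at the one point $p$ that leads to $Y$. Lemma~\ref{lem:const} now shows that the rank is constant.

The locus where a morphism of vector bundles is not surjective is closed. Here it is therefore a union of closed strata, and every closed stratum contains a trivalent curve.
\end{proof}

\begin{proof}[Proof of Theorem A]
Number the modules so that $M^1,\dots,M^{n-1}$ are of KZ type. Apply Proposition~\ref{prop:strata} with $Y=M^n$ and $E=M^n(0)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By fusion closedness, each $\sF_C(M^\bullet)$ is a direct sum of modules in $\cS$. So \eqref{eq:comp} and induction on the number of nodes give (b)$\Rightarrow$(c). The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are trivial, and (c)$\Rightarrow$(d) follows from \eqref{eq:pair}.

The same induction shows that (a) implies the surjectivity of $\mu_C$ at trivalent curves. For modules of KZ type, Proposition~\ref{prop:strata} with $Y=\sP$ and $E=\C\mathbf e$ then gives (c).

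Finally, suppose that the $W(0)$, $W\in\cS$, are irreducible and pairwise non-isomorphic over $\g$. By Lemma~\ref{lem:node}, the image of $\mu_{M^1,M^2}$ is a $\g$-submodule, so it has the form $\bigoplus_{W\in\cS}E_W\ot W(0)$. By \eqref{eq:pair}, $E_W$ is the image of $\Psi$ for the triple $(M^1,M^2,W')$. A fusion-closed set is closed under contragredients \cite[Section 3.2]{CL26}. Hence the surjectivity of $\Psi$ for $n=3$ implies (a).
\end{proof}

\begin{proof}[Proof of Theorem C]
The first two claims are Lemmas~\ref{lem:KZ} and~\ref{lem:red}(ii). A curve $C$ with at most two nodes consists of a component $C_0$ and at most two smooth tails attached to it. The map $\mu$ of each tail is surjective. By Lemma~\ref{lem:red}(i), $\Psi_{C_0}$ is surjective whatever modules are placed at the nodes. So $\Psi_C$ is surjective by \eqref{eq:comp}. The last claim is Example~\ref{ex:three}.
\end{proof}

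\begin{remark}
Assuming fusion closedness in Theorem~B loses nothing: if any set $\cS$ satisfies (d), so does its fusion closure. Indeed, each module in the closure lies in $\cS$ or is a summand of some $\sF_{C_p}(M^\bullet)$ with all $M^i\in\cS$. Attach these curves $C_p$ to a given curve and apply \eqref{eq:comp}.
\end{remark}

\section{Lattice VOAs and sharpness of the criteria}\label{sec:examples}

\subsection{Lattice VOAs}
Let $L$ be a positive definite even lattice with dual $L^\circ$. The irreducible $V_L$-modules are the $V_\lambda$ for cosets $\lambda\in L^\circ/L$, and $V_\lambda\boxtimes V_{\lambda'}=V_{\lambda+\lambda'}$ \cite{Don93,DL93}. So fusion-closed sets are subgroups $H\subseteq L^\circ/L$. The bundle attached to $(\lambda_1,\dots,\lambda_n)$ has rank one if $\sum\lambda_i=0$, and is zero otherwise. Let $\Min(\lambda)$ be the set of shortest vectors of $\lambda$, and call these vectors \emph{minimal}. The $e^x$ with $x\in\Min(\lambda)$ form a basis of $V_\lambda(0)$.

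\begin{proposition}\label{prop:lattice}
\begin{enumerate}[(i)]
\item Let $\sum\lambda_i=0$. Then $\Psi_C$ is surjective if and only if there are $x_i\in\Min(\lambda_i)$ with $\sum x_i=0$, such that $\sum_{i\in I}x_i$ is minimal for every set $I$ cut off by a node of $C$.
\item A subgroup $H$ satisfies condition (a) of Theorem~B if and only if
\[
\Min(\lambda+\lambda')\subseteq\Min(\lambda)+\Min(\lambda')\qquad\text{for all }\lambda,\lambda'\in H.
\]
\item Let $\mathcal R$ be the finite set of pairs generated from the $(\lambda,\Min(\lambda))$, $\lambda\in H$, by the operation
\[
(\lambda,R),\ (\lambda',R')\ \longmapsto\ \big(\lambda+\lambda',\ (R+R')\cap\Min(\lambda+\lambda')\big).
\]
Then $H$ satisfies (d) if and only if $R\ne\emptyset$ for all $(\lambda,R)\in\mathcal R$.
\end{enumerate}
\end{proposition}

\begin{proof}
On a smooth curve, the correlation function of $e^{x_1},\dots,e^{x_n}$ is a nonzero multiple of $\prod_{i<j}(z_i-z_j)^{(x_i|x_j)}$ if $\sum x_i=0$, and is zero otherwise \cite{DL93}. Hence $\mu_C(e^{x_1}\ot\cdots\ot e^{x_m})$ is a nonzero multiple of $e^{\sum x_i}$ if $\sum x_i$ is minimal, and is zero otherwise. This gives (ii) and, by \eqref{eq:comp}, also (i).

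The sets $R$ in (iii) index bases of the images of the maps $\mu_C$ for trivalent $C$. Since the bundles have rank one, $\Psi_C$ is surjective exactly when $\mu_C\ne0$. So (iii) follows from Theorem~A.
\end{proof}

For a subset $X$ of a finite abelian group $H$, let $A_X\subset\Z^X$ be the root lattice spanned by the vectors $e_y-e_{y'}$. Define $\pi:A_X\to H$ by $\pi(e_y-e_{y'})=y-y'$.

\begin{example}\label{ex:new}
Let $H$ be any finite abelian group and $L=\ker(\pi:A_H\to H)$. Then $H=A_H/L\subseteq L^\circ/L$, and $\Min(\lambda)=\{e_{y+\lambda}-e_y:y\in H\}$. These sets satisfy Proposition~\ref{prop:lattice}(ii). So $\Psi$ is surjective for all tuples from $H$.

If $|H|\ge5$, then (S3) fails for every choice of $U$. Choose distinct elements $0,a,b,a+b,y$ of $H$. Put $\gamma=e_0+e_{a+b}-e_a-e_b\in L$ and $x=e_y-e_0$. As $L$ has no roots, $V_1$ generates the Heisenberg subalgebra. So $U$ contains $e^\gamma+c$ for some $c$ in that subalgebra. Since $(\gamma|x)=-1$, the vector $(e^\gamma+c)_{(0)}e^x$ has a nonzero component along $e^{x+\gamma}$. But $x+\gamma$ has norm $4$ and is not minimal, so this vector is not in $\widetilde M$.
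\end{example}

\subsection{Sharpness}

\begin{example}[Three nodes]\label{ex:three}
Let $L^\circ=\{(s,t)\in\Z^2:s\equiv t\bmod2\}$, with norm $s^2/2+t^2/22$. It is dual to the even sublattice $L$ defined by $11\mid t$, and cosets are indexed by $t\bmod11$. The Voronoi vectors of $L$ are $(\pm2,0)$ and $(\pm1,\pm11)$. So we may take $U$ to be spanned by $\mathbf 1$, $V_1$ and the four vectors $e^{(\pm1,\pm11)}$.

Let $M$ be the module of class $5$. Its minimal vectors are $(\pm1,5)$ and $(0,-6)$, and $\widetilde M$ is the sum of the Fock spaces with $t\in\{5,-6\}$. For $j\ge0$, we have $e^\gamma_{(j)}e^x=0$ unless $(\gamma|x)<0$. For $\gamma=(\pm1,\pm11)$ and $x$ minimal, this inequality forces $x+\gamma$ to have $t\in\{5,-6\}$. Thus $M$ satisfies (S3).

Attach $M$ to all $11$ points of a curve with a central component and three tails, carrying $3$, $3$ and $5$ points. The classes at the nodes are $4$, $4$ and $3$. We have $\Min(4)=\{(0,4)\}$ and $\Min(3)=\{(\pm1,3)\}$, so minimal vectors of these three classes never sum to zero. Hence $\Psi_C=0$, although the bundle has rank one.
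\end{example}

\begin{example}[No bound on $n$ suffices to test (d)]
Let $r\ge4$ and $H=\mathbb F_2^{\,r-1}$. Let $L$ be the kernel of $\pi:\bigoplus_XA_X\to H$, where the orthogonal sum is over all $r$-element subsets of $H$.

For $n\le r$, the morphism $\Psi$ is surjective. Indeed, given $C$, order the marked points so that each node cuts off a cyclic interval. The partial sums $y_i=\lambda_1+\dots+\lambda_i$ lie in some $X$, and the vectors $x_i=e_{y_i}-e_{y_{i-1}}\in A_X$ satisfy Proposition~\ref{prop:lattice}(i).

Now let $y_1,\dots,y_q$ be all the nonzero elements of $H$, put $y_0=y_{q+1}=0$, and take $\lambda_i=y_i-y_{i-1}$. Let $C$ be the chain whose nodes cut off the sets $\{1,\dots,i\}$. If $\Psi_C$ were surjective, there would be roots of classes $y_1,\dots,y_q$ whose consecutive differences are roots. They would all lie in one summand $A_X$. This is impossible, because $q=2^{r-1}-1>\binom r2$.

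So the last statement of Theorem~B needs its hypothesis on the bottom degrees, even if $n=3$ is replaced by any fixed bound on $n$.
\end{example}

\begin{example}[The KZ hypothesis]\label{ex:ising}
Let $V=L(\frac12,0)$ be the Ising VOA, $M=L(\frac12,\frac12)$ and $\cS=\{V,M\}$. Condition (a) holds, since $\mu_{M,M}$ is the pairing on $M(0)$. Hence $\Psi$ is surjective at all trivalent curves. However, $M(0)$ is spanned by a free fermion, whose four-point function at $(0,1,t,\infty)$ is proportional to $(1-t+t^2)/(t-t^2)$. So $\Psi$ vanishes at $t=e^{\pm\pi i/3}$.
\end{example}

\section{Geometric reducibility gives nefness but not global generation}\label{sec:counter}

\subsection{Nefness}
We first prove the positive part of Theorem~D. Let $\cS$ be fusion-closed and geometrically reducible. Let $\varphi:B\to\Mb_{0,n}$ be a morphism from a smooth projective curve. Its generic point maps to an open stratum $\prod_v\mathrm M_{0,n(v)}$. Thus $\varphi$ is given by morphisms $\varphi_v:B\to\Mb_{0,n(v)}$, each meeting the interior.

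By factorization and fusion closedness, $\varphi^*\V(V;M^\bullet)$ is a direct sum of bundles $\bigotimes_v\varphi_v^*\V_v$, where each $\V_v$ is attached to a tuple from $\cS$. By geometric reducibility, this sum is generated by global sections at the generic point of $B$. So each of its quotient line bundles has a nonzero section, and hence nonnegative degree. Therefore $\V(V;M^\bullet)$ is nef.

\subsection{A nef divisor with a base point}
For $k\in\Z$, put $\eta(k)=1$ if $3\mid k$, and $\eta(k)=\frac23$ otherwise. For $N$ divisible by $3$, let
\[
D_N=\frac23\sum_{i=1}^N\psi_i-\sum_{\{I,I^c\}}\eta(|I|)\,\delta_I,
\]
where the $\delta_I$ are the boundary divisors of $\Mb_{0,N}$. The divisor $3D_N$ is $E((1,\dots,1),3)$ in \cite[Section 4]{Fed13}.

\begin{theorem}\label{thm:base}
The class $D_N$ is integral. It has a base point for every sufficiently large multiple $N$ of $3$.
\end{theorem}

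By contrast, all symmetric nef line bundles on $\Mb_{0,n}$ are base-point-free for $n\le11$ and $n=13$ \cite{MS19}. The proof of Theorem~\ref{thm:base} uses the following result.

\begin{theorem}[Zel'manov \cite{Zel89}]\label{thm:zel}
Let $J$ be a Jordan algebra over a field of characteristic zero, satisfying $x^r=0$ for a fixed $r$ and all $x\in J$. Then $J$ is solvable: the series $J^{(0)}=J$, $J^{(d+1)}=J^{(d)}J^{(d)}$ reaches zero.
\end{theorem}

\subsubsection{A Jordan algebra}
Let $\mathcal F$ be the free commutative nonassociative $\C$-algebra without unit on $x_1,x_2,\dots$. Call a monomial \emph{admissible} if none of its submonomials, itself included, has degree divisible by $3$. Let $\mathcal I$ be the ideal generated by the inadmissible monomials and the elements
\begin{align}
&(ab)(cd)+(ac)(bd)+(ad)(bc),&&\deg a\equiv\deg b\equiv\deg c\equiv\deg d\not\equiv0,\label{eq:relA}\\
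&a((bc)d)+b((ca)d)+c((ab)d),&&\deg a\equiv\deg b\equiv\deg c\equiv-\deg d\not\equiv0.\label{eq:relB}
\end{align}
Here $a,b,c,d$ are monomials, and the congruences are modulo $3$.

\begin{lemma}\label{lem:jordan}
For every sufficiently large multiple $N$ of $3$, the ideal $\mathcal I$ contains an admissible monomial that is multilinear in $x_1,\dots,x_{N-1}$.
\end{lemma}

\begin{proof}
Degrees modulo $3$ split $J=\mathcal F/\mathcal I$ as $J_+\oplus J_-$, with $J_+J_-=0$ and $J_\pm J_\pm\subseteq J_\mp$. For $x=x_++x_-$ and $y\in J_\pm$, relations \eqref{eq:relA} and \eqref{eq:relB} give
\[
x^2(xy)=x_\pm^2(x_\pm y)=0,\qquad x(x^2y)=x_\mp(x_\mp^2y)=0.
\]
So $J$ is a Jordan algebra with $x^4=0$. By Theorem~\ref{thm:zel}, $J^{(d)}=0$ for some odd $d$.

The complete binary monomial in $2^d$ distinct variables is admissible and lies in $\mathcal I$. This settles $N=2^d+1$. Replacing one variable $x$ by $(xx')(x''x''')$, with three new variables, preserves both properties and raises the degree by $3$.
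\end{proof}

\subsubsection{Sections as polynomials}
Put $\nu(k)=k(k-3)/3+\eta(k)$. This is an integer, and $\nu(1)=0$. We use the standard relations
\begin{equation}\label{eq:keel}
\psi_i+\psi_j-\sum_{i\in I,\ j\notin I}\delta_I=0
\end{equation}
in the torsion-free group $\operatorname{Pic}(\Mb_{0,N})$. Add them to $D_N$ with coefficient $-\frac13$ for $i<j<N$, and $\frac{N-4}3$ for $i<j=N$. The result is
\begin{equation}\label{eq:kap}
D_N=\nu(N-1)\psi_N-\sum_{N\notin I}\nu(|I|)\,\delta_I.
\end{equation}
In particular, $D_N$ is integral.

More generally, for positive integers $k_1,\dots,k_m$ and a nonempty set $S\subseteq[m]=\{1,\dots,m\}$, put $k_S=\sum_{i\in S}k_i$ and
\[
c_S=\nu(k_S)-\sum_{i\in S}\nu(k_i)=\frac23\sum_{i<j\in S}k_ik_j+\eta(k_S)-\sum_{i\in S}\eta(k_i).
\]
Let $\cP(k_1,\dots,k_m)$ be the space of homogeneous polynomials of degree $c_{[m]}$ in the differences of $y_1,\dots,y_m$ that vanish to order at least $c_S$ where the $y_i$, $i\in S$, coincide. Kapranov's description of $\Mb_{0,m+1}$ as a blow-up of $\mathbb P^{m-2}$ \cite{Kap93} identifies this space with the sections of
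\[
c_{[m]}\psi_{m+1}-\sum_{m+1\notin S}c_S\,\delta_S.
\]
Restriction to $\delta_{\{i,j\}}\cong\Mb_{0,m}$ is the following operation, which we call a \emph{collision}: divide by $(y_i-y_j)^{c_{ij}}$ and set $y_i=y_j$. It replaces $k_i,k_j$ by $k_i+k_j$. Collisions of disjoint pairs commute. If $k_i\equiv k_j\not\equiv0\pmod3$, then $c_{ij}=\frac23(k_ik_j-1)$ is even, so the order of $i$ and $j$ does not matter.

By \eqref{eq:kap}, a section of $D_N$ is a polynomial $G\in\cP(1,\dots,1)$ in $N-1$ variables. A multilinear monomial $w$ in $x_1,\dots,x_{N-1}$ is a rooted binary tree. It determines a trivalent curve $C_w$, with the point $N$ at the root. If $w$ is admissible, performing its collisions gives a well-defined number $G(w)$. The section vanishes at $C_w$ exactly when $G(w)=0$. Set $G(w)=0$ for inadmissible $w$, and extend linearly.

\begin{lemma}\label{lem:rel}
We have $G(w)=0$ for every $w\in\mathcal I$ that is multilinear in $x_1,\dots,x_{N-1}$.
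\end{lemma}

\begin{proof}
It suffices to treat a sum of three monomials obtained from \eqref{eq:relA} or \eqref{eq:relB} by successive multiplications by monomials. The three are all admissible or all inadmissible, and we may assume the former.

First perform the collisions inside $a,b,c,d$. This gives an element of $\cP(k_1,\dots,k_4,1,\dots,1)$, where $k_1,\dots,k_4$ are the degrees of $a,b,c,d$. Expand it in powers of $y_1-y_4$, $y_2-y_4$ and $y_3-y_4$. There are no terms of degree less than $c_{1234}$. For each of the three monomials, the next three collisions kill the terms of higher degree. The terms of degree $c_{1234}$ form an element of $\cP(k_1,\dots,k_4)\ot\C[y_4,y_5,\dots]$. All later collisions are the same for the three monomials. So it is enough to check the relation on an element of $\cP(k_1,\dots,k_4)$, which we write as
\[
P(y)\prod_{i<j}(y_i-y_j)^{c_{ij}}.
\]
Let $e_1,\dots,e_4$ be the standard basis of $\C^4$.

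\emph{Relation \eqref{eq:relA}.} All $c_{ij}$ are even. The number $c_S-\sum_{i<j\in S}c_{ij}$ is $1$ for $|S|=3$ and $2$ for $|S|=4$. So $P$ is a translation-invariant quadratic form with $P(e_i)=0$ for all $i$. The three values are $P(e_1+e_j)$ for $j=2,3,4$. Since $\sum_ie_i$ lies in the radical of $P$, their sum is $\sum_iP(e_i)=0$.

\emph{Relation \eqref{eq:relB}.} Now $c_{12},c_{13},c_{23}$ are even, and $c_{i4}=(2k_ik_4-1)/3$ is odd. The number $c_S-\sum_{i<j\in S}c_{ij}$ is $1$ both for $S=\{1,2,3\}$ and for $S=\{1,2,3,4\}$. So $P=\sum_{i\le3}p_iy_i$ with $p_1+p_2+p_3=0$. For the monomial $a((bc)d)$, the first two collisions leave
\[
p_1(y_1-y_4)^{1+c_{12}+c_{13}+c_{14}},
\]
so its value is $p_1$. By symmetry the other two values are $p_2$ and $p_3$, and the sum is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Take the admissible monomial $w\in\mathcal I$ of Lemma~\ref{lem:jordan}. By Lemma~\ref{lem:rel}, every section of $D_N$ vanishes at $C_w$.
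\end{proof}

\subsection{Construction of the lattice}
We describe an even lattice by its integer-valued quadratic form $Q(x)=\frac12(x|x)$. Let $\Lambda_n=\Z^n/\Z(1,\dots,1)$, with generators $e_1,\dots,e_n$, and put $e_I=\sum_{i\in I}e_i$.

\begin{lemma}\label{lem:form}
Let $n\ge2$, and let $k_1,\dots,k_n$ be integers with sum divisible by $3$. There is a rational quadratic form $q$ on $\Lambda_n$, possibly indefinite, such that
\begin{enumerate}[(i)]
\item $q(x)\equiv\frac23\big(\sum_ik_ix_i\big)^2\pmod\Z$ for all $x$;
\item $q(e_i)=\eta(k_i)$ for all $i$;
\item $q(e_I)\ge\eta(k_I)$ for all nonempty proper subsets $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\eta(k)$ is the least positive number congruent to $\frac23k^2$ modulo $\Z$, we may replace (iii) by $q(e_I)>0$. If all $k_i$ are divisible by $3$, take $q=\frac12\sum_{i\in\Z/n}(x_i-x_{i+1})^2$.

Otherwise at least two of the $k_i$ are prime to $3$. After reordering, and changing all signs if necessary, we may assume $k_{n-1}\equiv1$ and $k_n\not\equiv0\pmod3$. For $i\le n-2$, choose $u_i\in\{0,\pm1\}$ congruent to $k_i$. Their sum is congruent to $0$ or $1$. If the sum exceeds $1$, change some entries $1$ to $-2$. If it is negative, change some entries $-1$ to $2$. In this way we arrange that $\sum u_i\in\{0,1\}$, and that $2$ and $-2$ do not both occur. Put $\gamma_i=\eta(k_i)-u_i^2/6$. This equals $1,\frac12,0$ for $|u_i|=0,1,2$ respectively.

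Represent $x$ with $x_n=0$. Put $t=x_{n-1}$ and $u=\sum_{i\le n-2}u_ix_i$, and define
\[
q(x)=\frac{u^2-ut+4t^2}6+\sum_{i\le n-2}\gamma_i\,x_i(x_i-t).
\]
We have $\sum k_ix_i\equiv u+t\pmod3$, and
\[
2\Big(q(x)-\tfrac23(u+t)^2\Big)=-u(u+3t)+\sum_i2\gamma_i\,x_i(x_i-t).
\]
Both terms on the right are congruent to $u(1+t)$ modulo $2$. This proves (i).

Now let $x=e_I$, where we may assume $n\notin I$. If $t=1$, then $q(x)=(u^2-u+4)/6>0$. If $t=0$, then $q(x)=u^2/6+\sum_{i\in I}\gamma_i$. This is positive, because if all these $\gamma_i$ vanish, then $u=\pm2|I|$. The same two formulas give (ii); for $i=n$, use $e_n=-e_{[n-1]}$ and $\sum u_i\in\{0,1\}$.
\end{proof}

Fix a multiple $N$ of $3$. Define $A:\Z/N\to\Z$ by $A(a)=a(N-a)$ for $0\le a<N$. A \emph{block} is a tuple $k=(k_1,\dots,k_n)$ with $2\le n\le N$, $0<k_i<N$ and $N\mid\sum k_i$. There are finitely many blocks. Each defines a homomorphism $\pi:\Lambda_n\to\Z/N$ by $\pi(e_i)=k_i$.

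\begin{lemma}\label{lem:block}
There is an integer $m>0$ with the following property. Put $h=\eta+(m+\frac23)A$. For every block $k$, there is an integer-valued positive definite form $Q_k$ on $\Lambda_n$ such that $Q_k(e_i)=h(k_i)$ for all $i$, and $Q_k(x)\ge h(\pi(x))$ for all $x\ne0$.
\end{lemma}

\begin{proof}
Write $\sum k_i=sN$, so that $0<s<n$. Let $p$ be a probability distribution on the $s$-element subsets $S\subset[n]$ with $\Pr(i\in S)=k_i/N$ for all $i$. It defines a quadratic form on $\Lambda_n$ by
\[
Q_p(x)=N^2\operatorname{Var}\Big(\sum_{i\in S}x_i\Big).
\]
An integer-valued random variable whose mean has fractional part $\theta$ has variance at least $\theta(1-\theta)$. Equality holds exactly when its values differ by at most $1$. Hence $Q_p\ge A\circ\pi$, with equality at each $e_i$.

We use two distributions. The first comes from \cite[Section 3]{Fed13}. List the index $1$ exactly $k_1$ times, then $2$ exactly $k_2$ times, and so on. Let $S_j$ consist of the entries in positions congruent to $j$ modulo $N$, and let $p_0$ choose $j$ uniformly. Then
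\[
Q_{p_0}(x)=N\sum_{j\in\Z/N}\Big(\sum_{i\in S_j}x_i\Big)^2-\Big(\sum_ik_ix_i\Big)^2.
\]
So $q+\frac23Q_{p_0}$ is integer-valued, where $q$ is the form of Lemma~\ref{lem:form}.

For the second, note that $(k_i/N)_i$ lies in the relative interior of the convex hull of the indicator vectors of the $s$-element subsets. So there is a rational distribution $p_1$ giving every such subset positive probability. If $x_i\ne x_j$, choose $S$ containing $i$ but not $j$, and exchange $i$ for $j$. This changes $\sum_{l\in S}x_l$ by $x_j-x_i$. It follows that $Q_{p_1}$ is positive definite, and that $Q_{p_1}(x)>A(\pi(x))$ unless $x$ has the form $e_I$. Since $A$ is bounded, there is $\varepsilon>0$ such that
\begin{equation}\label{eq:gap}
Q_{p_1}(x)-A(\pi(x))\ge\varepsilon\|x\|^2\qquad\text{for all $x$ not of the form $e_I$},
\end{equation}
where $\|\cdot\|$ is a fixed Euclidean norm on $\Lambda_n$.

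Put $Q_k=q+\frac23Q_{p_0}+mQ_{p_1}$. It is integer-valued if $m$ is sufficiently divisible, and $Q_k(e_i)=h(k_i)$. For nonzero $x=e_I$, the required inequality follows from Lemma~\ref{lem:form}(iii). For the other nonzero $x$ it follows from \eqref{eq:gap} once $m$ is large, because $1-q(x)=O(\|x\|^2)$. For large $m$, the form $Q_k$ is positive definite. One $m$ serves for all of the finitely many blocks.
\end{proof}

\subsection{End of the proof of Theorem D}
Choose $N$ so that $D_N$ has a base point. Let $\Lambda$ be the orthogonal sum of the even lattices $(\Lambda_n,Q_k)$ over all blocks $k$, and let $Q$ be its quadratic form. Let $\pi:\Lambda\to\Z/N$ be the sum of the maps above, and put $L=\ker\pi$. Then $L$ is even and positive definite, and $\Z/N=\Lambda/L$ is a subgroup of $L^\circ/L$. Let $\cS$ be the corresponding fusion-closed set of $V_L$-modules.

The function $A$ is subadditive: for $0\le a,b<N$, the difference $A(a)+A(b)-A(a+b)$ equals $2ab$ or $2(N-a)(N-b)$. The function $\eta$ is also subadditive, and hence so is $h$. By Lemma~\ref{lem:block}, $Q(x)\ge h(\pi(x))$ for every nonzero $x\in\Lambda$. So the generators $e_i$ of every block are minimal vectors. Every $a\ne0$ occurs in the block $(a,N-a)$, so the module of class $a$ has conformal weight $h(a)$.

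\emph{The set $\cS$ is geometrically reducible.} Take a tuple in $\Z/N$ with sum zero, and assign the vector $0$ to its zero entries. Any $N$ elements of $\Z/N$ contain a nonempty subfamily with sum zero, so the other entries can be partitioned into blocks. The generators $e_i$ of each block are minimal and sum to zero. By Proposition~\ref{prop:lattice}(i), $\Psi_C$ is surjective for smooth $C$.

\emph{One of its bundles has a base point.} Let $W$ be the module of class $1$. The bundle $\V(V_L;W^{\ot N})$ has rank one. The first Chern class formula of \cite{DGT22} expresses its class through the conformal weights at the marked points and at the nodes:
\[
c_1\V(V_L;W^{\ot N})=h(1)\sum_i\psi_i-\sum_{\{I,I^c\}}h(|I|)\,\delta_I.
\]
The contribution of $A$ is a multiple of the sum of all the relations \eqref{eq:keel}, so it vanishes. The class is therefore $D_N$. Since $\operatorname{Pic}(\Mb_{0,N})$ is torsion-free and embeds in cohomology, $\V(V_L;W^{\ot N})\cong\mathcal O(D_N)$. This line bundle is not globally generated. \qed

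\end{document}
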